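\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{restA}{Theorem~\ref{thm:sep}}
\newtheorem*{restB}{Theorem~\ref{thm:tight}}

\newcommand{\zone}{\{0,1\}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\dg}{\mathrm{deg}}
\newcommand{\rdeg}{\mathrm{rdeg}}
\newcommand{\qqc}{\mathsf{Q}}
\newcommand{\qoc}{\mathsf{Q}_{\mathsf{0}}}
\newcommand{\qec}{\mathsf{Q}_{\mathsf{E}}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\Exact}{\mathsf{Exact}}

\title{A short proof that degree certification exceeds rational degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

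\begin{document}
\maketitle

\begin{abstract}
Degree certification complexity ($\dg^\cert$) is a lower bound on zero-error quantum query complexity ($\qoc$), introduced by Kayal, Laplante, Larroque, Pr\=usis and Vihrovs. They separated it from rational degree by a total function $f_m$ on $m^2$ bits with $\rdeg(f_m)=m$ and $\dg^\cert(f_m)=\widetilde\Omega(m^{3/2})$. Their argument combines selective families with a small-error degree bound that rests on the Coppersmith--Rivlin theorem.

We prove that $\dg^\cert(f_m)\geq m^{3/2}/8$ by computing one coefficient of a univariate polynomial in two ways. The proof is elementary and self-contained, and it loses no logarithmic factor. Consequently $\dg^\cert(f_m)$ and $\qoc(f_m)$ are both $\Theta(m^{3/2})$, while rational degree and bounded-error quantum query complexity are $O(m)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A zero-error algorithm may give up, but any answer it does give must be correct. Its acceptance probability is therefore a polynomial with two properties: it vanishes on every negative input, and it lies between $0$ and $1$ on the whole Boolean cube. Rational degree makes use of the first property, and approximate degree of the second. Kayal, Laplante, Larroque, Pr\=usis and Vihrovs~\cite{KLL+26} defined a measure that uses both. They showed that it can determine zero-error quantum query complexity, up to logarithmic factors, when rational degree and bounded-error complexity are polynomially smaller. The purpose of this note is to give a simpler proof of that separation.

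\subsection{The certification task}

To certify a known input $z$ is to tell it apart from all the inputs on which the function takes the other value.

\begin{defi}[certification complexity~\cite{KLL+26}]
Let $f:\D\subseteq\zone^n\to\zone$ and $z\in\D$. The partial function $f^\cert_z$ equals $1$ at $z$, equals $0$ at each $y\in\D$ with $f(y)\neq f(z)$, and is undefined elsewhere. For a complexity measure $\mathsf M$, put
\[
\mathsf M^\cert(f):=\max_{z\in\D}\mathsf M(f^\cert_z).
\]
\end{defi}

The separating function of~\cite{KLL+26} is
\[
f_m:=\AND_m\circ(\neg\Exact_{1,m}).
\]
Its input consists of $m$ blocks $x_i=(x_{i,1},\dots,x_{i,m})$, and $f_m(x)=1$ exactly when no block has Hamming weight $1$. The input that we show to be hard to certify is the all-zero input, written $\mathbf 0$.

\subsection{Our contributions}

\paragraph{The separation.}
We prove~\cite[Theorem~10]{KLL+26} for the same function, with an explicit constant in place of the logarithmic loss.

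\begin{theorem}[separation of degree certification from rational degree]\label{thm:sep}
For every $m\geq1$, the total function $f_m$ on $m^2$ bits satisfies
\begin{enumerate}
\item $\rdeg(f_m)=m$,
\item $\dg^\cert(f_m)\geq m^{3/2}/8$.
\end{enumerate}
\end{theorem}

Here is the idea. In a polynomial that certifies $\mathbf 0$, each of the $m^m$ monomials with exactly one variable from every block has coefficient $(-1)^m$. Inclusion--exclusion over the blocks deletes all monomials that miss a block. Setting every variable to $t$ then leaves a polynomial that starts with $m^mt^m$ and is at most $2^m$ in absolute value on $[0,1]$. After the substitution $t=\sin^2\theta$, this becomes a trigonometric polynomial with a very large derivative of order $2m$. Such a derivative requires high frequencies, and hence high degree.

\paragraph{Tightness.}
With the logarithms gone, the lower bound matches the algorithm of~\cite[Section~6.5]{KLL+26} up to a constant factor.

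\begin{theorem}[tight bound for zero-error algorithms]\label{thm:tight}
Each of $\dg^\cert(f_m)$, $\qec^\cert(f_m)$, $\qoc^\cert(f_m)$ and $\qoc(f_m)$ is $\Theta(m^{3/2})$, whereas $\qqc(f_m)=O(m)$.
\end{theorem}

Theorem~\ref{thm:sep} is proved in Section~\ref{sec:sep}, which relies on no outside result. Sections~\ref{sec:collapse} and~\ref{sec:tight} derive Theorem~\ref{thm:tight} from it, using only standard facts about quantum search and the polynomial method. On the way we reprove $\qec^\cert=\Theta(\qoc^\cert)$~\cite[Theorem~5]{KLL+26}. We do not revisit the characterizations of certificate complexity given in that paper.

\subsection{Related work}

The only earlier proof of the separation that we know is the one in~\cite[Section~6.4.2]{KLL+26}. It uses the existence of selective families with small sets to embed a symmetric promise problem into $f_m$. It then symmetrizes, divides out the known roots, and applies a small-error degree bound of Buhrman, Cleve, de~Wolf and Zalka~\cite{BCdWZ99}. That bound depends in turn on the Coppersmith--Rivlin theorem and on the extremal growth of Chebyshev polynomials. The result is $\Omega(m^{3/2}/\log^2m)$. Our proof needs none of these steps. We do take from~\cite{KLL+26} the polynomials that bound $\rdeg(f_m)$ from above and the test for a single block in Section~\ref{sec:tight}. A similar function, with Exact-Half as the inner gadget, was used earlier by Iyer et al.~\cite{IJK+23} to separate rational degree from other measures.

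The ingredients of our argument are classical. Aaronson~\cite{Aar05} obtained degree lower bounds from a large high-order derivative, by way of V.~A.~Markov's inequality, in his direct product theorem for search. Lemma~\ref{lem:coef} is a weak form of that inequality, with a five-line proof. Giving all variables a common real value is a standard form of symmetrization (see~\cite{AKKT20}), and univariate coefficient bounds are a familiar way to control one level of a bounded polynomial on the cube (see~\cite{IRR+21}). Our alternating sum is the one from the polarization formula. What we add is the observation that this sum, taken over the blocks of $f_m$, isolates a coefficient that is known exactly and is large enough to give the optimal bound.

\section{Preliminaries}

We write $|u|$ for the Hamming weight of a string $u$. Every real function on $\zone^n$ is given by a unique multilinear polynomial, and making a polynomial multilinear does not raise its degree.

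\subsection{Query measures}

The measures $\qqc(f)$, $\qoc(f)$ and $\qec(f)$ count the worst-case number of queries of the best quantum algorithm for $f$. For $\qqc$, the algorithm may err with probability $1/3$. For $\qoc$, it never errs, but may output $\bot$ with probability at most $1/2$. For $\qec$, it always outputs $f(x)$. The next two facts are needed only for Theorem~\ref{thm:tight}.

\begin{fact}[polynomial method~\cite{BBC+01}]\label{fact:poly}
The probability that a $T$-query quantum algorithm outputs $1$ is given, on all of $\zone^n$, by a polynomial of degree at most $2T$.
\end{fact}

\begin{fact}[quantum search]\label{fact:search}
Let $u\in\zone^m$.
\begin{enumerate}
\item[(a)] With $O(\sqrt m)$ queries one can output an index $j$ such that, if $|u|=1$, then $u_j=1$ with certainty~\cite{BHMT02}.
\item[(b)] With $O(\sqrt m)$ queries one can output an index $j$ such that, if $|u|\geq1$, then $u_j=1$ with probability at least $2/3$~\cite{BBHT98}.
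\item[(c)] If each of $m$ bits can be computed with $T$ queries and error $1/3$, then their $\AND$ can be computed with $O(T\sqrt m)$ queries and error $1/3$~\cite{HMdW03}.
\end{enumerate}
\end{fact}

\subsection{Polynomial degree measures}

\begin{defi}[bounded degree and rational degree]
Let $f:\D\subseteq\zone^n\to\zone$. Then $\dg(f)$ is the least degree of a real polynomial that agrees with $f$ on $\D$ and takes values in $[0,1]$ on all of $\zone^n$. The rational degree $\rdeg(f)$ is the least $d$ such that $f$ equals, at every point of $\D$, a quotient of two real polynomials of degree at most $d$.
\end{defi}

\section{Exact and zero-error certification}\label{sec:collapse}

The following chain of inequalities is due to~\cite{KLL+26}, up to the constants. One round of amplitude amplification suffices for it, by the usual device of lowering the success probability to exactly $1/4$~\cite{BBHT98,BHMT02}.

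\begin{lemma}\label{lem:chain}
For every (possibly partial) Boolean function $f$,
\[
\tfrac12\,\dg^\cert(f)\leq\qec^\cert(f)\leq3\,\qoc^\cert(f)\leq3\,\qoc(f).
\]
\end{lemma}

\begin{proof}
The first inequality is Fact~\ref{fact:poly}. The last holds because $f^\cert_z$ is a restriction of $f$ or of $\neg f$.

For the middle one, take a $T$-query zero-error algorithm for $f^\cert_z$, with measurements deferred to the end. Let $a\geq1/2$ be the probability that it outputs $1$ on $z$. Add an independent qubit that reads $1$ with probability $1/(4a)$, and let $\Pi$ project onto the states in which both the output and this qubit are $1$. Write $\psi=U_x|0\rangle$ for the final state on input $x$, and put $p=\|\Pi\psi\|^2$. Then $p=1/4$ if $x=z$, and $p=0$ if $f(x)\neq f(z)$.

Now apply $I-2\Pi$, followed by $U_x(2|0\rangle\langle0|-I)U_x^\dagger=2\psi\psi^\dagger-I$. After $3T$ queries in total, the state is
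\[
(1-4p)\,\psi+2\,\Pi\psi .
\]
It lies in the range of $\Pi$ when $p=1/4$, and in the kernel of $\Pi$ when $p=0$. Measuring $\Pi$ thus computes $f^\cert_z$ exactly.
\end{proof}

An exact algorithm is also a zero-error algorithm, so it follows that $\qec^\cert=\Theta(\qoc^\cert)$.

\section{Separating degree certification from rational degree}\label{sec:sep}

\begin{restA}
For every $m\geq1$, we have $\rdeg(f_m)=m$ and $\dg^\cert(f_m)\geq m^{3/2}/8$.
\end{restA}

\begin{proof}
Call a monomial \emph{transversal} if it has exactly one variable from each block. There are $m^m$ such monomials. Both lower bounds start from the following observation.
\begin{quote}
$(\ast)$\quad If a multilinear polynomial $P$ vanishes on $f_m^{-1}(0)$, then every transversal monomial has coefficient $(-1)^mP(\mathbf 0)$ in $P$.
\end{quote}
To see this, fix a transversal monomial $y_1\cdots y_m$ and set all other variables to $0$, which does not change its coefficient. Any nonzero Boolean assignment to $y_1,\dots,y_m$ creates a block of weight $1$. So the restricted polynomial is $P(\mathbf 0)\prod_i(1-y_i)$, and $(\ast)$ follows.

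\paragraph{Rational degree.}
The numerator of a rational representation of $f_m$ vanishes on $f_m^{-1}(0)$ and is nonzero at $\mathbf 0$. By $(\ast)$, its degree is at least $m$. Conversely, consider the polynomials
\[
A:=\prod_{i=1}^m\bigl(1-|x_i|\bigr),\qquad
B:=\sum_{i=1}^m\ \prod_{w\in\{0,\dots,m\}\setminus\{1\}}\bigl(|x_i|-w\bigr),
\]
both of degree at most $m$. The polynomial $A$ is nonzero exactly when no block has weight $1$, and $B$ is a nonzero constant times the number of blocks of weight $1$. Hence $f_m=A/(A+B)$.

\paragraph{Degree certification.}
Let $P$ be multilinear of degree $d$, with $P(\mathbf 0)=1$, with $P=0$ on $f_m^{-1}(0)$, and with $0\leq P\leq1$ on the Boolean cube. Since $P$ is affine in each variable, $0\leq P\leq1$ also holds on the solid cube $[0,1]^{m^2}$.

For $s\in\zone^m$, let $P_s(t)$ be the result of substituting $x_{i,j}:=s_it$ for all $i,j$. Define
\[
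h(t):=\sum_{s\in\zone^m}(-1)^{|s|}P_s(t).
\]
Then $h$ has degree at most $d$, and $|h|\leq2^m$ on $[0,1]$.

Consider a monomial of $P$ that has degree $r$ and meets exactly the blocks in $I\subseteq\{1,\dots,m\}$. Its contribution to $h$ is its coefficient times
\[
t^r\sum_{s\in\zone^m}(-1)^{|s|}\prod_{i\in I}s_i=
\begin{cases}
(-1)^m\,t^r&\text{if $I$ contains every block,}\\
0&\text{otherwise,}
\end{cases}
\]
because flipping an $s_i$ with $i\notin I$ cancels the terms in pairs. A monomial that meets every block has $r\geq m$, with equality only if it is transversal. By $(\ast)$, each transversal monomial contributes $t^m$. Therefore
\[
h(t)=m^m\,t^m+(\text{terms of higher degree}).
\]

We bound this coefficient by Lemma~\ref{lem:coef} below. Multilinearity gives $2d\leq2m^2\leq4^m$, and we also have $(2m)!\geq(2m/e)^{2m}$. So
\[
m^m\leq 2d\cdot2^m\cdot\frac{(2d)^{2m}}{(2m)!}\leq 8^m\Bigl(\frac{ed}{m}\Bigr)^{2m}.
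\]
Taking $m$-th roots gives $d^2\geq m^3/(8e^2)\geq m^3/64$.
\end{proof}

Only the coefficient bound is left to prove.

\begin{lemma}\label{lem:coef}
Let $h(t)=at^k+(\text{terms of higher degree})$ be a real polynomial of degree at most $d$, where $k\geq1$. If $|h|\leq M$ on $[0,1]$, then
\[
|a|\leq 2d\cdot M\cdot\frac{(2d)^{2k}}{(2k)!}.
\]
\end{lemma}

\begin{proof}
Let $g(\theta):=h(\sin^2\theta)$. Since $\sin^2\theta=(2-e^{2\mathrm i\theta}-e^{-2\mathrm i\theta})/4$, we can write
\[
g(\theta)=\sum_{j=-d}^{d}c_j\,e^{2\mathrm ij\theta},
\qquad\text{where}\qquad
|c_j|=\Bigl|\frac1\pi\int_0^\pi g(\theta)\,e^{-2\mathrm ij\theta}\,d\theta\Bigr|\leq M .
\]
On the other hand, $g(\theta)=a\theta^{2k}+O(\theta^{2k+2})$ near $0$. Comparing the Taylor coefficients of $\theta^{2k}$ gives $a=\sum_jc_j(2\mathrm ij)^{2k}/(2k)!$. The term $j=0$ vanishes, and each of the other $2d$ terms has modulus at most $M(2d)^{2k}/(2k)!$.
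\end{proof}

\begin{remark}[other block sizes]\label{rem:general}
The computation of $h$ used only that $P$ vanishes on the nonzero inputs with at most one $1$ per block. With $k$ blocks of size $\ell$, it gives $h(t)=\ell^kt^k+\cdots$ and $|h|\leq2^k$ on $[0,1]$. Bernstein's inequality says that a trigonometric polynomial $g$ of degree $N$ satisfies $\|g'\|_\infty\leq N\|g\|_\infty$. Applying it $2k$ times with $N=2d$ removes the leading factor $2d$ from Lemma~\ref{lem:coef}, and we get $d\geq k\sqrt\ell/(e\sqrt2)$ for all $k,\ell\geq1$.

Taking $\ell=\lfloor n/k\rfloor$ recovers the main technical lemma of~\cite{KLL+26} as a special case: a polynomial with values in $[0,1]$ on $\zone^n$ that equals $1$ at $\mathbf 0$ and vanishes at Hamming weights $1,\dots,k$ has degree $\Omega(\sqrt{nk})$.
\end{remark}

\section{Tightness for zero-error algorithms}\label{sec:tight}

\begin{restB}
Each of $\dg^\cert(f_m)$, $\qec^\cert(f_m)$, $\qoc^\cert(f_m)$ and $\qoc(f_m)$ is $\Theta(m^{3/2})$, whereas $\qqc(f_m)=O(m)$.
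\end{restB}

\begin{proof}
By Theorem~\ref{thm:sep} and Lemma~\ref{lem:chain}, it suffices to show that $\qqc(f_m)=O(m)$ and $\qoc(f_m)=O(m^{3/2})$.

\paragraph{Testing one block.}
Given a block $u$, obtain an index $j$ from Fact~\ref{fact:search}(a) and query $u_j$. If $u_j=0$, the block passes. Otherwise, run Fact~\ref{fact:search}(b) with the $j$-th bit treated as $0$, obtaining an index $j'$. The block then passes if and only if $j'\neq j$ and $u_{j'}=1$.

The test makes $O(\sqrt m)$ queries. A block of weight $1$ never passes, and any other block passes with probability at least $2/3$. Fact~\ref{fact:search}(c) now gives $\qqc(f_m)=O(m)$.

\paragraph{The zero-error algorithm.}
Place a pointer on the first block. Test the block under the pointer repeatedly, and advance the pointer whenever the test passes. If the pointer moves beyond the last block, output $1$. If this has not happened after $3m$ tests, read the whole block under the pointer. Output $0$ if it has weight $1$, and $\bot$ otherwise. The cost is $3m\cdot O(\sqrt m)+m=O(m^{3/2})$ queries.

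The pointer never moves beyond a block of weight $1$, so a Boolean output is always correct. Let $i^*$ be the index of the first block of weight $1$, or $m+1$ if there is none. The output is Boolean whenever the pointer reaches position $i^*$ within $3m$ tests. Without the cutoff, it would get there after at most $3m/2$ tests in expectation. By Markov's inequality, the output is $\bot$ with probability at most $1/2$.
\end{proof}

\section{Conclusion and further work}

The zero-error complexity of $f_m$ is determined, up to a constant factor, by the coefficients of the transversal monomials together with boundedness on the cube. Since $\rdeg(f_m)=m$ and the upper bound is $O(m^{3/2})$, this function can give no larger separation. It would be interesting to find the largest gap between $\dg^\cert$ and $\rdeg$ for total functions, and to see whether other explicitly known coefficients lead to tight zero-error bounds for deeper formulas.

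\end{document}
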